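\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newcommand\A{\mathcal A}
\newcommand\Z{\mathbb Z}
\newcommand\E{\mathbb E}
\newcommand\Prob{\mathbb P}
\newcommand\Pt{\mathcal P}
\newcommand\Hs{\mathcal H}
\newcommand\G{\mathcal G}
\newcommand\C{\mathcal C}
\newcommand\s\sigma
\newcommand\Part{\mathrm{Part}}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title[The kinks of Rule 18 die out]{Self-organisation in cellular automata with non-local particles: the kinks of Rule 18 die out}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the self-organisation theorem of Hellouin de Menibus and Sablik to coalescent particles that cannot be recognised locally, and we show that its clashing hypothesis is necessary as well as sufficient. We then treat the example that they single out as beyond their method, the elementary cellular automaton 18. Starting from the uniform Bernoulli measure, or from any Bernoulli measure whose density of ones lies in $(0,5/9]$, the density of kinks tends to zero almost surely. This proves the qualitative part of a conjecture of Grassberger and Lind.

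The main tool is a coalescence theorem for directed paths in Ledrappier's three-dot system. It holds for every ergodic measure with more than half of the maximal entropy, and this threshold is optimal.
\end{abstract}

\maketitle

\section{Introduction}

A cellular automaton is a continuous map $F:\A^\Z\to\A^\Z$, with $\A$ finite, that commutes with the shift $\s$. Many such maps turn a random configuration into growing regular domains, whose walls move and collide like particles. If the initial law is $\mu$, the outcome is described by the measures $F_*^t\mu$ and by the \emph{$\mu$-limit set} $\Lambda_\mu(F)$ of \cite{KM}. This is the subshift whose words are those whose probability does not tend to zero.

The main qualitative theorem of Hellouin de Menibus and Sablik \cite[Theorem 1]{HS} concerns particles that are recognised and updated by local rules, and whose collisions reduce their number. If they fall into classes that \emph{clash}, that is, are forced to interact, then at most one class survives in the $\mu$-limit set. Later work has sharpened the quantitative results of \cite{HS} for ballistic particles \cite{LS} and identified the limit measure of the three-state cyclic automaton \cite{HL}. The qualitative theorem has two limitations. It does not cover the defects of a sofic domain, which are not local. It also takes clashing as a hypothesis, which is hard to check when the particles disturb the medium that moves them.

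Both difficulties occur in Rule 18, listed in \cite{HS} among the unknown cases. This is the automaton on $\{0,1\}^\Z$ given by
\[F(x)_i=(1-x_i)(x_{i-1}+x_{i+1})\bmod 2 .\]
Its particles, the \emph{kinks}, are the occurrences of the words $10^{2j}1$, $j\geq0$. On configurations without kinks, $F$ acts as the linear Rule 90. Grassberger \cite{Gr} and Lind \cite{Li} conjectured that, from the uniform Bernoulli measure, the density of kinks tends to zero, and that it does so at the rate $t^{-1/2}$ of annihilating random walks. Eloranta and Nummelin \cite{EN} proved that a single kink performs a random walk. Jen \cite{J90,J91} linearised the rule between collisions, and showed that a finite configuration ends with at most one kink. Convergence of the density to zero was announced by K\r{u}rka \cite{Ku}, but Sabri\'e and T\"orm\"a \cite{ST} found an error in the proof, and their paper leaves the question open. We answer it. Let $\mu_p$ be the Bernoulli measure with $\mu_p([1])=p$.

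\begin{theorem}[Main result]\label{thm:main}
Let $F$ be Rule 18 and let $0<p\leq 5/9$, for instance $p=1/2$. Then:
\begin{enumerate}
\item for $\mu_p$-almost every $x$, the density of kinks in $F^t(x)$ tends to $0$;
\item almost surely, every kink present at any time eventually takes part in a collision;
\item every configuration of $\Lambda_{\mu_p}(F)$ vanishes on all even cells or on all odd cells.
\end{enumerate}
\end{theorem}

We do not obtain the rate $t^{-1/2}$, and the range $5/9<p<1$ remains open.

\medskip\noindent\textbf{Particles without locality.}
In Section~\ref{sec:general} we remove locality from the theorem of \cite{HS} and turn it into an equivalence. This brings kinks into its scope. The rest of the article proves that they do clash.

\medskip\noindent\textbf{Paths in a linear environment.}
Between collisions, kinks follow directed paths in a space-time diagram of a linear automaton. In Section~\ref{sec:paths} we prove that these paths coalesce whenever the diagram is stationary and ergodic, with entropy above $1/2$ bit per site. The proof steers one path while keeping the flow of the other paths typical.

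\medskip\noindent\textbf{Rule 18.}
In Section~\ref{sec:18} we show that each annihilation of two kinks erases one diagonal of the linear diagram. A diagonal can lose its randomness only by running a definite risk of being erased. There are too few kinks for this to happen to half of the diagonals. Surviving kinks would therefore produce a stationary diagram that contradicts Section~\ref{sec:paths}.

\section{Particle-based organisation without locality}\label{sec:general}

\subsection{Particles}

\begin{definition}[Measurable coalescent particle system]
Let $F$ be a cellular automaton and $\Omega$ a Borel set with $\s\Omega=\Omega$ and $F\Omega\subset\Omega$. Let $\Pt$ be a finite set of types and $\pi:\Omega\to(\Pt\cup\{0\})^\Z$ a map. The particles of $x$ are the elements of $\Part(x)=\{k:\pi(x)_k\neq0\}$, and each has an offspring set $\phi(x,k)\subset\Part(F(x))$. We require $\pi$ and $\phi$ to be Borel, to commute with $\s$, and to satisfy the following.
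\begin{description}
\item[Redistribution] The offspring sets cover $\Part(F(x))$, and any two are equal or disjoint. The number $n(x,k)$ of particles with the same offspring set as $k$ is finite. (If $\phi(x,k)=\emptyset$, we put $n(x,k)=1$.)
\item[Bounded offspring] There is a constant $R$ such that $|\phi(x,k)|\leq R$.
\item[Coalescence] Either $|\phi(x,k)|=n(x,k)=1$ and the offspring has the same type as $k$, or $|\phi(x,k)|<n(x,k)$. The particle \emph{progresses} in the first case and \emph{interacts} in the second.
\end{description}
\end{definition}

The coalescent systems of \cite{HS} are of this kind. There, in addition, $\pi$ is continuous and particles move by bounded steps without crossing.

Fix a $\s$-ergodic measure $\mu$ with $\mu(\Omega)=1$. The density of type $a$ at time $t$ is $D_a(t)=\mu(\pi(F^tx)_0=a)$. By Birkhoff's theorem, it is also the almost sure frequency of this type. A particle is \emph{eternal} if it progresses forever. The type $a$ \emph{clashes with} $a'$ if, for every $t$ and almost every $x$, no eternal particle of type $a$ in $F^t(x)$ lies to the left of an eternal particle of type $a'$. This is the condition of \cite{HS}, imposed at every time, as it is used in the proof given there.

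\subsection{A self-organisation criterion}

\begin{theorem}[Qualitative result without locality]\label{thm:general}
Each $D_a(t)$ has a limit $d_a$. One has $d_a=0$ if and only if, almost surely, there is never an eternal particle of type $a$. For any types $a,a'$, equal or not,
\[d_ad_{a'}=0\quad\Longleftrightarrow\quad a\text{ clashes with }a'.\]
\end{theorem}

In particular, let $\Pt$ be partitioned into classes $\Pt_i$ such that the types of $\Pt_i$ clash with those of $\Pt_j$ for $i<j$. Then the types with $d_a>0$ all lie in one class, and that class does not clash with itself. For continuous $\pi$ this is the theorem of \cite{HS}.

\begin{proof}
As in \cite{HS}, we first show that interactions are summable. In place of locality we use mass transport: for a shift-equivariant transport, the expected masses sent and received by the origin are equal.

Let $D(t)=\sum_aD_a(t)$, and let $I(t)$ be the density of interacting particles. Let each particle send mass $1/n(x,k)$ to each of its offspring. Every particle at time $t+1$ receives mass $1$. A progressing particle sends $1$ and an interacting one sends at most $R/(R+1)$. Hence $D(t+1)\leq D(t)-I(t)/(R+1)$, so $\sum_tI(t)<\infty$.

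Let $e_a(t)$ be the density of eternal particles of type $a$. Progression is injective, so $e_a(t)$ is nondecreasing. Sending each non-eternal particle to its first interaction is injective too. Therefore
\[0\leq D_a(t)-e_a(t)\leq\sum_{s\geq t}I(s)\longrightarrow0,\]
and $D_a(t)\to d_a=\sup_te_a(t)$. This proves the first two claims, and shows that $d_ad_{a'}=0$ implies clashing. If $d_ad_{a'}>0$, then $e_a(t)e_{a'}(t)>0$ for some $t$. By ergodicity, eternal particles of both types then occur arbitrarily far in both directions, so $a$ does not clash with $a'$.
\end{proof}

\subsection{Example: kinks}\label{sec:kinks}

Let $F$ be Rule 18. A \emph{gap} is the interval between two consecutive ones, and its length is the distance between them. Kinks are thus the gaps of odd length. Let $\Omega$ be the set of $x$ such that $100$ occurs infinitely often in both directions in every $F^t(x)$. For $0<p<1$ we have $\mu_p(\Omega)=1$ by ergodicity, since a sufficiently isolated $1$ produces $100$ at time $t$.

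The gaps of length at least $3$ cut $x$ into finite \emph{blocks}. The gaps of $F(x)$ are alternately of two kinds:
\begin{description}
\item[Type I] a gap of $x$ of length $d\geq3$ yields a gap of length $d-2$;
\item[Type II] a block whose extreme ones are at distance $j\geq0$ yields a gap of length $j+2$.
\end{description}
A kink of length at least $3$ therefore progresses. The kinks $11$ of a block have one common offspring if their number is odd, and none otherwise. We say that they \emph{collide} if there are at least two of them. This defines a measurable coalescent system with one type and $R=1$, in which neither $\pi$ nor $\phi$ is local.

\section{Coalescing paths in a linear environment}\label{sec:paths}

\subsection{Pascal arrays and paths}

A \emph{Pascal array} is a map $y:\Z^2\to\mathbb F_2$ such that
\[y(u,v)=y(u-1,v)+y(u,v-1).\]
These maps form Ledrappier's three-dot system \cite{Le}. An array on a subset of $\Z^2$ is required to satisfy the relations whose three sites lie in that subset.

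The relation is symmetric in the three coordinates $\ell_1=u$, $\ell_2=v$, $\ell_3=-u-v$. Let $H_i(a)$ be the half-plane $\{\ell_i\leq a\}$ and $\Hs_i(a)$ the $\s$-algebra generated by $y|_{H_i(a)}$. Let $T_i$ be a unit translation along the lines $\{\ell_i=a\}$. The \emph{triangle} $\bigcap_iH_i(a_i)$ has size $n=a_1+a_2+a_3+1$, the number of sites on each side. The line $\{\ell_i=a-1\}$ is obtained from $\{\ell_i=a\}$ by adding neighbouring entries, which gives two facts.
\begin{description}
\item[(P1)] The array on $H_i(a-1)$ determines the line $\{\ell_i=a\}$ up to adding the constant $1$. So, for $a<b$, the space $K_i(a,b)$ of arrays on $H_i(b)$ that vanish on $H_i(a)$ has dimension $b-a$. Its elements are parametrised by their values at one site of each line $a<\ell_i\leq b$.
\item[(P2)] An array on a triangle of size $n$ is determined by any one side. It is also determined by its values at one site of each of the $n$ lines of the triangle parallel to a given side.
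\end{description}

Let $m$ be a $\Z^2$-invariant ergodic probability measure on Pascal arrays. Its \emph{entropy}, in bits, is $h=\lim_n\frac1nH(y|_{\Delta_n})\in[0,1]$, where $\Delta_n$ is a triangle of size $n$.

\begin{definition}[Paths]
The \emph{successor} of $(u,v)$ is $(u+1,v)$ if $y(u,v)=1$, and $(u,v+1)$ otherwise. Iterating gives the \emph{path} from $(u,v)$. A site is \emph{ancient} if it has an infinite chain of predecessors.
\end{definition}

We call $u+v$ the \emph{time}. At each step the difference between the $u$-coordinates of two paths changes by at most one, so paths cannot change order without merging.

\begin{theorem}[Coalescence above half entropy]\label{thm:paths}
If $h>1/2$, then almost surely there is no ancient site and any two paths merge.
\end{theorem}

\subsection{Conditional measures}

The next two lemmas adapt the rigidity argument of Rudolph \cite{Ru}. For linear automata see \cite{HMM,Ei} and, for recent work, \cite{Ta}. We give full proofs because no single translation is assumed to be ergodic.

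Let $\Pi_i$ be the $\s$-algebra generated by the sets that are invariant under $T_i^{2^j}$ for some $j$. Put $\Pi=\Pi_1\vee\Pi_2\vee\Pi_3$. These $\s$-algebras are $\Z^2$-invariant.

\begin{lemma}\label{lem:entropy}
For every $i$ and every site $z$, we have $H\big(y(z)\mid\Hs_i(\ell_i(z)-1)\vee\Pi\big)=h$.
\end{lemma}

\begin{proof}
For an invariant $\s$-algebra $\C$, put $h(\C)=\lim\frac1nH(y|_{\Delta_n}\mid\C)$. By (P2), this is the entropy rate given $\C$ along a line of any of the three directions. It therefore equals the entropy of one site given $\C$ and the half-line preceding that site.

Let $\zeta\subset\Pi_i$ be a finite partition whose atoms are permuted by $T_i$. Conditioning on $\zeta$ lowers the entropy of $n$ sites by at most $H(\zeta)$, so it does not change the rate along $T_i$. Letting $\zeta$ increase to $\Pi_i$ in the half-line formula gives $h(\C\vee\Pi_i)=h(\C)$. Applying this three times gives $h(\Pi)=h$.

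By symmetry, take $i=1$ and $z=(1,0)$. For $V\geq0$, the half-line $\{(u,V):u\leq0\}$ determines the array on the quadrant $Q_V=\{u\leq0,\ v\leq V\}$. Given $y|_{Q_V}$, the values $y(1,0)$ and $y(1,V)$ determine each other. Hence $H(y(1,0)\mid y|_{Q_V},\Pi)=h$. Now let $V\to\infty$.
\end{proof}

\begin{lemma}\label{lem:coset}
For $a<b$ there is a $\Pi$-measurable subspace $W_i(a,b)\subset K_i(a,b)$ such that the law of $y|_{H_i(b)}$ given $\Hs_i(a)\vee\Pi$ is uniform on a coset of $W_i(a,b)$. Moreover $\E\dim W_i(a,b)=(b-a)h$, and $\dim W_i(a,b)/(b-a)\to h$ in $L^1$ as $b-a\to\infty$.
\end{lemma}

\begin{proof}
Let $\G=\Hs_i(a)\vee\Pi$. Let $Z$ list the values of $y$ at one site of each line $a<\ell_i\leq b$. By (P1) we may regard $Z$ as an element of $K_i(a,b)$. Put $P(z)=m(Z=z\mid\G)$.

Take $T=T_i^{2^j}$ with $2^j\geq b-a$. Over $\mathbb F_2$ we have $1+T=(1+T_i)^{2^j}$. So $y+Ty$ on $H_i(b)$ is a function of $y|_{H_i(a)}$, and $Z\circ T=Z+C$ with $C$ measurable for $\G$. As $\G$ is $T$-invariant, $P(z)\circ T=P(z+C)$. The random vector $(P(Z+g))_g$ is therefore $T$-invariant. It is thus $\Pi$-measurable, and in particular $\G$-measurable.

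Given $\G$, the variable $Z$ takes every value in the support of $P$. Hence $P(z+\cdot)=P(z'+\cdot)$ for all $z,z'$ in this support. So $P$ is uniform on a coset of the subspace $W_i(a,b)=\{g:P(Z+g)>0\}$, which is $\Pi$-measurable.

The conditional probability of the observed value of $Z$ is $2^{-\dim W_i(a,b)}$. The chain rule gives
\[\dim W_i(a,b)=\sum_{k=a}^{b-1}\dim W_i(k,k+1).\]
Each term has mean $h$ by Lemma~\ref{lem:entropy}. The terms are $T_i$-invariant, and form a stationary sequence under a transversal translation. Their averages converge in $L^1$ to a $\Z^2$-invariant function, which must be the constant $h$.
\end{proof}

\begin{corollary}\label{cor:free}
Let $\psi=m\big(y(0,0)=1\mid y(k,-k),\ k<0\big)$. Then $h=m(0<\psi<1)$.
\end{corollary}

\begin{proof}
The conditioning $\s$-algebra is contained in $\Hs_1(-1)\vee\Pi$, and both give $y(0,0)$ conditional entropy $h$. By strict concavity of entropy, they give the same conditional probability. By Lemma~\ref{lem:coset}, this probability belongs to $\{0,\frac12,1\}$.
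\end{proof}

\subsection{Proof of the coalescence theorem}

Let $\alpha$ be the probability that a given site is ancient and has value $1$. Let $\beta$ be the probability that it is ancient and has value $0$. Let $\gamma$ be the probability that the paths from $(1,0)$ and $(0,1)$ never merge. The following facts are a special case of the theory of Chaika and Krishnan \cite{CK}.

\begin{lemma}\label{lem:ancient}
Almost surely the successor map is injective on ancient sites. Moreover $\gamma\leq\alpha+\beta$.
\end{lemma}

\begin{proof}
An ancient site has one ancient successor and at least one ancient predecessor. By mass transport it has exactly one ancient predecessor.

Let $a_T$ be the probability that a site has a chain of $T$ predecessors. By K\"onig's lemma, $a_T\downarrow\alpha+\beta$. Take $N$ consecutive sites at time $0$. Their paths keep their order, so on average they occupy at least $(N-1)\gamma$ distinct sites at time $T$. These sites lie in a fixed interval of $N+T$ sites. Hence $(N-1)\gamma\leq(N+T)a_T$. Let $N\to\infty$, then $T\to\infty$.
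\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:paths}]
Fix $0<\eta<h$. For large $n$, put $V=\lfloor\eta n\rfloor$, $U=n+1-V$ and $\tau=U+V+1$. The box $B=[1,U]\times[1,V]$ lies in the triangle
\[\Delta=\{u\leq U,\ v\leq V,\ u+v\geq2\},\]
which has size $n$. By (P2), an array on $\Delta$ is determined by its values on any up-right staircase from $(1,1)$ to $(U,V)$. Such a staircase has $n$ sites.

\medskip\noindent\emph{Step 1: a common invariant subspace.}
Let $\G_1$ be generated by the array on $\{u\leq1,\ v\leq1\}$. Put $\G_2=\Hs_1(1-V)$ and $\G_3=\Hs_3(-\tau)$. Restricting all arrays to $\Delta$, define
\[E_1=W_1(1,U)+W_2(1,V),\qquad E_2=W_1(1-V,U),\qquad E_3=W_3(-\tau,-2).\]
The four restrictions are injective by (P1). The sum defining $E_1$ is direct, since an array that vanishes on $u=1$ and on $v=1$ vanishes on $B$, hence on $\Delta$. So the expected dimensions of $E_1,E_2,E_3$ are $(n-1)h$, $nh$ and $nh$.

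By Lemma~\ref{lem:coset}, the law of $y|_\Delta$ given $\G_j\vee\Pi$ is invariant under translation by $E_j$. For $j=1$ this uses $\G_1\subset\Hs_1(1)\cap\Hs_2(1)$. Consequently the law of $y|_\Delta$ given $\Pi$ is invariant under $\Sigma=E_1+E_2+E_3$, and
\[\E\dim\Sigma\leq H(y|_\Delta)=nh+o(n).\]
Each $E_j$ thus has expected codimension $o(n)$ in $\Sigma$. So $W=E_1\cap E_2\cap E_3$ has expected codimension $o(n)$ in $E_2$. By Lemma~\ref{lem:coset}, $\dim W/n\to h$ in $L^1$, and therefore
\begin{equation}\label{eq:dim}
m(\dim W<V)\longrightarrow0.
\end{equation}

\medskip\noindent\emph{Step 2: steering a path.}
We claim that if $\dim W\geq V$, then every coset of $W$ contains an array whose path from $(1,1)$ leaves $B$ through the top.

Start at $(1,1)$ with the whole coset as the set of candidates. If the candidates disagree at the current site, keep the half that takes the value $0$ there. Move according to their common value, and repeat until the path leaves $B$. Suppose it leaves through the right side. It has then visited $U$ sites of value $1$, and no halving took place at these sites. Complete the visited sites to a staircase ending at $(U,V)$. As the staircase determines the array, $\dim W$ is at most the number of halvings plus the number of added sites. This is at most $n-U=V-1$, which proves the claim.

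For each possible $W$, choose a representative of every coset, as in the claim when $\dim W\geq V$. Define
\[f=2^{\dim W}\,\mathbf 1\{y|_\Delta\text{ is the representative of its coset}\}.\]
By Step 1,
\begin{equation}\label{eq:tilt}
\E[f\mid\G_j\vee\Pi]=1\qquad(j=1,2,3).
\end{equation}

\medskip\noindent\emph{Step 3: counting paths.}
Consider three random variables:
\begin{itemize}
\item $N_1$ is the number of ancient sites $(u,0)$ of value $0$ with $-V<u\leq1$;
\item $N_2$ is the number of ancient sites $(-V,v)$ of value $1$ with $1\leq v\leq U+2V$;
\item $N_3$ is one plus the number of pairs of neighbouring sites of $I=\{(u,\tau-u):-V<u\leq U\}$ whose paths never merge.
\end{itemize}
Being ancient depends only on the array below and to the left of a site. A path depends only on the array at later times. So $N_j$ is $\G_j$-measurable.

Suppose that the path from $(1,1)$ leaves $B$ through the top. At time $\tau$ it then has $u\leq U$. The sites counted by $N_1+N_2$ lie outside the quadrant $\{u>-V,\ v\geq1\}$, and their successors lie inside it. No path leaves this quadrant, so none of these sites is on the path of another. By Lemma~\ref{lem:ancient}, their paths never merge. Their successors have $u\leq1$, $v\geq1$ and time at most $\tau$. These paths therefore stay weakly to the left of the path from $(1,1)$, and they all pass through $I$. Hence $N_1+N_2\leq N_3$.

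This inequality holds almost surely on $\{f>0,\ \dim W\geq V\}$. By \eqref{eq:tilt} and \eqref{eq:dim},
\[\E[N_1+N_2-N_3]=\E[f\,(N_1+N_2-N_3)]\leq(U+3V+1)\,m(\dim W<V)=o(n).\]
On the other hand, Lemma~\ref{lem:ancient} gives
\begin{align*}
\E[N_1+N_2-N_3]&\geq(V+1)\beta+(U+2V)\alpha-1-(U+V-1)(\alpha+\beta)\\
&=(V+1)\alpha-(U-2)\beta-1.
\end{align*}
Divide by $n$, let $n\to\infty$, and then let $\eta\uparrow h$. We obtain $h\alpha\leq(1-h)\beta$.

The argument did not depend on which value sends a path in which direction. Exchanging $u$ and $v$ therefore gives $h\beta\leq(1-h)\alpha$. Adding the two inequalities yields $(2h-1)(\alpha+\beta)\leq0$. So $\alpha=\beta=0$, and $\gamma=0$ by Lemma~\ref{lem:ancient}.
\end{proof}

\subsection{Counter-example at entropy one half}\label{sec:sharp}

Let $a$ be a Pascal array drawn from the Haar measure. For $i,j\in\{0,1\}$, put $g(2u+i,2v+j)=a(u,v)$ if $(i,j)\neq(1,1)$, and $g(2u+1,2v+1)=0$. This is the dilated array of \cite{KS}. Put $z(u,v)=0$ if $u\equiv v\pmod 3$, and $z(u,v)=1$ otherwise. Both $g$ and $z$ are Pascal arrays. Since the Haar measure is mixing, the average of the laws of the translates of $y=z+g$ by $\{0,\dots,5\}^2$ is invariant and ergodic. Its entropy is $1/2$.

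Consider a site at an even time, and put $d=u-v$.
\begin{itemize}
\item Suppose $d\equiv0\pmod6$. If $u,v$ are odd, then $y(u,v)=0$. If they are even, then $y(u,v)\neq y(u+1,v)$. In both cases the path cannot move right twice in a row.
\item Suppose $d\equiv-2\pmod6$. If $u,v$ are odd, then $y(u,v)=1$. If they are even, then $y(u,v)\neq y(u,v+1)$. In both cases the path cannot move up twice in a row.
\end{itemize}
Each strip $d\in\{6k-2,6k\}$ thus traps paths at even times, and paths in different strips never merge. So Theorem~\ref{thm:paths} fails for $h=1/2$.

\section{Particle-based organisation in Rule 18}\label{sec:18}

From now on $F$ is Rule 18.

\subsection{Linearisation}

We use Jen's idea \cite{J90,J91} of inserting a zero in each kink, in a form that keeps track of collisions and transmits information in one direction only. A \emph{letter} is a pair $(b,c)\in\{0,1\}^2$, made of a \emph{bit} $b$ and a \emph{mark} $c$. We write it $\dot b$ if $c=1$ and $b$ if $c=0$. Letters code words by
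\[0\mapsto00,\qquad1\mapsto10,\qquad\dot0\mapsto0,\qquad\dot1\mapsto1 .\]
A \emph{row} is a family of letters indexed by a set $S\subset\Z$ that is unbounded in both directions. By concatenation it codes a configuration, up to translation. Write $k^-$ for the predecessor of $k$ in $S$.

\begin{definition}[Evolution of rows]
One step consists of two operations.
\begin{description}
\item[Erasure] Whenever $k^-,k$ carry $\dot1\dot0$, remove $k$ from $S$ and replace $\dot1$ by $1$.
\item[Linear move] With predecessors taken in the remaining set, put
\begin{equation}\label{eq:move}
b'_k=b_{k^-}+b_k\bmod2,\qquad c'_k=c_{k^-}b_{k^-}+c_k(1-b_k).
\end{equation}
\end{description}
\end{definition}

After erasure no factor $\dot1\dot0$ remains, so $c'_k\in\{0,1\}$. A mark on a $1$ moves to the next index, and a mark on a $0$ stays in place.

\begin{lemma}\label{lem:code}
If a row codes $x$, then the next row codes $F(x)$. Each remaining letter moves by at most one cell.
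\end{lemma}

\begin{proof}
Erasure does not change the coded configuration, so assume that $\dot1\dot0$ does not occur. Let $i_k$ be the first cell of letter $k$. Thus $x_{i_k}=b_k$, and all other cells are $0$. For $j=k^-$, put $i'_k=i_k-1+c_jb_j$. Then $i'_k-i'_j=2-c'_j$, as required. We check that $F(x)_{i'_k}=b_j+b_k$.
\begin{itemize}
\item If $c_j=0$, the cell $i'_k$ is a zero between the bits $b_j$ and $b_k$.
\item If letter $j$ is $\dot0$, then $i'_k=i_j$ is a zero. Its right neighbour is $b_k$. Its left neighbour is $0$, because letter $j^-$ is not $\dot1$.
\item If letter $j$ is $\dot1$, then $i'_k=i_k$. Letter $k$ is not $\dot0$, so $x$ reads $11$ or $100$ from the cell $i_j$. Hence $F(x)_{i_k}=1+b_k$.
\end{itemize}
Every other cell is some $i_k$ where letter $k$ is not $\dot0$ and letter $k^-$ is not $\dot1$. Such a cell is a $1$ or the centre of $000$, so its image is $0$.
\end{proof}

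Start from a row $(\xi_k)_{k\in\Z}$. Denote the row at time $t$ by $(b^t_k,c^t_k)_{k\in S_t}$, and put $S_\infty=\bigcap_tS_t$.

\begin{lemma}\label{lem:causal}
The part of the row at time $t$ with indices less than $k$ is a function of $(\xi_j)_{j<k}$. There is a function $\Psi_t$ such that $b^t_k=b^0_k+\Psi_t((\xi_j)_{j<k})$ modulo $2$ whenever $k\in S_t$.
\end{lemma}

\begin{proof}
A letter can act on its left neighbour only by removing the mark of a $\dot1$. In \eqref{eq:move}, that mark enters the new letter at its own index with the factor $1-b=0$. The first claim follows by induction. At each step, the bit added to $b_k$ is that of the last remaining index less than $k$, which gives the second claim.
\end{proof}

\subsection{A criterion for extinction}

\begin{theorem}[Extinction of kinks]\label{thm:criterion}
Let $\xi_k=(b_k,c_k)$, $k\in\Z$, be a stationary ergodic sequence of letters, coding a configuration $x$. Let $r=\Prob(c_0=1)$, so that $\rho=r/(2-r)$ is the number of marks per cell. Suppose that, for some $w>0$,
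\[\Prob(b_0=b\mid\xi_k,\ k<0)\geq w\quad\text{a.s. for }b=0,1,\qquad\text{and}\qquad\rho\,\frac{1-w}{w}\leq\frac12 .\]
Then the density of kinks in $F^t(x)$ tends to $0$ almost surely.
\end{theorem}

\begin{proof}
\emph{Step 1: counting marks.}
Put $s_t=\Prob(0\in S_t)$ and $r_t=\Prob(0\in S_t,\ c_0^t=1)$. Each erased index destroys two marks, and the linear move conserves marks. By mass transport, $r_t-r_{t+1}=2(s_t-s_{t+1})$. Both sequences decrease, and their limits satisfy
\[s_\infty=1-\tfrac12(r-r_\infty)\geq\tfrac12 .\]
A gap of odd length contains the first cell of a marked letter. By Lemma~\ref{lem:code} and Birkhoff's theorem, the density of kinks in $F^t(x)$ is at most $r_t$. We assume $r_\infty>0$ and derive a contradiction.

\medskip\noindent\emph{Step 2: most surviving indices are free.}
Fix $0<\delta<w$. Call $k$ \emph{free}, and put $\lambda_k=1$, if
\[\Prob(k\in S_\infty,\ b_k=b\mid\xi_j,\ j<k)\geq\delta\qquad\text{for both }b=0,1 .\]
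Otherwise put $\lambda_k=0$. The label $\lambda_k$ is a stationary function of $(\xi_j)_{j<k}$.

On $\{\lambda_0=0\}$, the conditional probability that $0$ is eventually erased is at least $w-\delta$. The conditional probability that it survives is then at most $(1-w+\delta)/(w-\delta)$ times that of being erased. Integrating gives
\[\theta:=\Prob(\lambda_0=0\mid0\in S_\infty)\leq\frac{1-w+\delta}{w-\delta}\cdot\frac{1-s_\infty}{s_\infty}=\frac{1-w+\delta}{w-\delta}\cdot\frac{r-r_\infty}{2-r+r_\infty}.\]
The last fraction is strictly less than $\rho$. So we can fix $\delta$ such that $\theta<1/2$.

\medskip\noindent\emph{Step 3: a stationary limit.}
Condition on $0\in S_t$, and renumber $S_t$ increasingly by $\Z$, keeping $0$ fixed. Let $P_t$ be the law of the resulting sequence of letters at time $t$, together with their labels. It is $\s$-invariant, being obtained by inducing on $\{0\in S_t\}$. Let $L$ be the map \eqref{eq:move} on such sequences, with labels unchanged and marks added modulo $2$. It is continuous and commutes with $\s$.

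The $P_t$-probability of $\dot1\dot0$ is $\varepsilon_t=(s_t-s_{t+1})/s_t$, which tends to $0$. On the window $[-n,n]$, the laws $P_{t+1}$ and $L_*P_t$ differ by $O(n\varepsilon_t)$ in total variation. Indeed, the two conditionings differ by an event of conditional probability $\varepsilon_t$, and one step agrees with $L$ on the window unless an index in $[-n-1,n+1]$ is erased.

Let $P_*$ be a limit point of the Ces\`aro averages of the $P_t$. It is invariant under $\s$ and $L$, and it has the following properties.
\begin{enumerate}
\item[(a)] The factor $\dot1\dot0$ has probability $0$, and $P_*(c_0=1)=r_\infty/s_\infty>0$.
\item[(b)] Almost surely, the label $1$ has frequency $1-\theta$.
\item[(c)] For $b=0,1$ and every event $A$ depending on the negative coordinates,
\[P_*(A,\ \lambda_0=1,\ b_0=b)\geq\delta\,P_*(A,\ \lambda_0=1).\]
\end{enumerate}

Property (a) is immediate. For (b), note that $S_t\downarrow S_\infty$. The law of the labels under $P_*$ is therefore that of the labels along $S_\infty$, given $0\in S_\infty$. This process is induced from an ergodic one, so it is ergodic, and its mean is $1-\theta$.

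For (c), it is enough to treat a cylinder $A$ under $P_t$. By Lemma~\ref{lem:causal}, $A$ corresponds to an event $A_t$ that depends on $(\xi_j)_{j<0}$. By the same lemma and the definition of a free index,
\[\Prob(A_t,\ \lambda_0=1,\ 0\in S_t,\ b^t_0=b)\geq\delta\,\Prob(A_t,\ \lambda_0=1)\geq\delta\,\Prob(A_t,\ \lambda_0=1,\ 0\in S_t).\]
Dividing by $s_t$ gives (c).

Every $\s$-invariant event agrees almost surely with an event depending on the negative coordinates. So (c) passes to almost every ergodic component of $P_*$ for the pair $(\s,L)$, as do (b) and the absence of $\dot1\dot0$. Choose such a component $P'$ with $P'(c_0=1)>0$.

\medskip\noindent\emph{Step 4: contradiction.}
The natural extension of $(P',L)$ is a $\Z^2$-ergodic field $(b^t_k,c^t_k)_{k,t\in\Z}$. By \eqref{eq:move}, $y(u,v)=b_u^{u+v}$ is a Pascal array. Let $m$ be its law. Again by \eqref{eq:move}, every marked site is the successor of a marked site. Marked sites are therefore ancient, and ancient sites have positive probability.

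On the other hand, (c) gives
\[P'(b_0=b\mid b_k,\ k<0)\geq\delta\,P'(\lambda_0=1\mid b_k,\ k<0)\qquad(b=0,1).\]
The right-hand side is positive almost surely on $\{\lambda_0=1\}$. By Corollary~\ref{cor:free} and (b), the entropy of $m$ is at least $1-\theta>1/2$. This contradicts Theorem~\ref{thm:paths}.
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $q=1-p$. We cut $x$, or $F(x)$, into letters by a shift-equivariant rule, and condition on a letter starting at the origin. By inducing, the sequence of letters is stationary and ergodic. Statement (1) is shift-invariant, so it is enough to check the hypotheses of Theorem~\ref{thm:criterion} for this sequence.

\medskip\noindent\emph{The case $p\leq2/5$.}
The gaps of $x$ are independent, and have length $d$ with probability $pq^{d-1}$. Code a gap, together with its left $1$, by
\begin{equation}\label{eq:parse}
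\dot1\,0^{(d-1)/2}\quad(d\text{ odd}),\qquad 1\,0^{d/2-1}\quad(d\text{ even}).
\end{equation}
The letters are then independent, and equal $\dot1,1,0$ with probabilities $p,pq,q^2$. So $\rho=p/(2-p)$, and we can take $w=\min(q^2,1-q^2)$. This gives
\[\rho\,\frac{1-w}{w}=\max\Big(\frac{q^2}{(2-p)^2},\ \frac{p^2}{q^2}\Big)\leq\frac49 .\]

\medskip\noindent\emph{The case $2/5\leq p\leq5/9$.}
Here we start from $F(x)$, in which many kinks have already disappeared. By Section~\ref{sec:kinks}, its gaps are independent and alternate between types I and II. Each type has frequency $\mu_p([100])=pq^2$ per cell. A gap of type I has length $d$ with probability $pq^{d-1}$. A gap of type II has length $j+2$ with probability $g_j$, where
\[G(s)=\sum_{j\geq0}g_js^j=\frac{q^2}{1-ps-pqs^2}.\]
Code the gaps of type I by \eqref{eq:parse}. Code those of type II by $1\,0^{j/2}$ if $j$ is even, and by $1\,\dot0\,0^{(j-1)/2}$ if $j$ is odd.

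There is one mark per odd gap. The two types are odd with probabilities $1/(2-p)$ and $(1-G(-1))/2=p/(1+p^2)$. Therefore
\[\rho=pq^2\Big(\frac1{2-p}+\frac p{1+p^2}\Big).\]

We have $g_1=pg_0$ and $g_{j+2}=pg_{j+1}+pqg_j$. By induction $p\leq g_{j+1}/g_j\leq1$, and hence
\[p\leq g_{j+2}/g_j\leq1-q^2 .\]
Condition on all previous letters and on the types of their gaps. The probability that the next bit is $1$ is then:
\begin{itemize}
\item $1-q^2$, in a gap of type I;
\item $g_0=q^2$, just after the first letter of a gap of type II;
\item $g_i/(g_i+g_{i+2}+g_{i+4}+\cdots)\in[q^2,q]$ for some $i\geq1$, later in a gap of type II.
\end{itemize}
Since $q\leq3/5$, all these values lie in $[q^2,1-q^2]$. We can therefore take $w=q^2$, and
\[\rho\,\frac{1-w}{w}=\frac{p^2(1+2p)}{1+p^2}.\]
This is at most $1/2$ exactly when $4p^3+p^2\leq1$, which holds for $p\leq5/9$. For the uniform measure, $\rho=2/15$ and $w=1/4$, and the value is $2/5$.

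\medskip
This proves (1). Statement (2) follows from Theorem~\ref{thm:general}. By (1), the probability of each word $10^{2j}1$ tends to $0$. In a configuration of $\Lambda_{\mu_p}(F)$, all the ones therefore have the same parity, which is (3).
\end{proof}

\subsection{Extension to other cellular automata}

Rule 126 is defined by $F_{126}(x)_i=0$ if and only if $x_{i-1}=x_i=x_{i+1}$. Its defects are the maximal monochromatic runs of odd length.

\begin{corollary}
For Rule 126 started from the uniform Bernoulli measure, the density of maximal monochromatic runs of odd length tends to $0$ almost surely.
\end{corollary}

\begin{proof}
We use the well-known factor map $d_i=x_i+x_{i+1}\bmod2$. It preserves the uniform measure and sends odd runs to kinks. We have $F_{126}(x)_i=\max(d_{i-1},d_i)$. Hence, modulo $2$,
\[F_{126}(x)_i+F_{126}(x)_{i+1}=(1-d_i)(d_{i-1}+d_{i+1})=F(d)_i ,\]
and Theorem~\ref{thm:main} applies.
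\end{proof}

Three questions remain. The first is the range $5/9<p<1$. By Section~\ref{sec:sharp}, the threshold in Theorem~\ref{thm:paths} cannot be lowered, so this approach would need a better count of free indices. The second is the rate $t^{-1/2}$: our passage to a stationary limit gives no rate at all. The third is to identify the limit measures, of which we show only that they contain no kinks.

\end{document}
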